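# Core energy and renormalized energy of vortices in the two-dimensional Simple Exclusion Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cumulant generating function of the current through a slit in the two-dimensional symmetric simple exclusion process, up to an error that vanishes with the size $L$ of the system. The result holds at all densities, on a torus and between two reservoirs. At each fixed $\lambda\neq0$ the generating function is the sum of $\lambda^2\log L/4\pi$, a core energy that depends only on $\lambda$, and a renormalized energy given by a convex macroscopic problem. This yields the large deviation function up to $o(1)$ for currents of order $\log L$, and a universal formula that replaces the fluctuation relation for these partial currents.

## 1. Introduction

Hydrodynamic large deviation theory describes the total current carried by a diffusive system [1,2,5]. Bodineau, Derrida and Lebowitz [6] showed that it degenerates in two dimensions for the current through a slit covering only part of a section. Two small vortices at the tips of the slit produce such a current at vanishing hydrodynamic cost. For the symmetric simple exclusion process (SSEP) on a torus at density $\bar\rho$, they computed the variance exactly and found $\frac2\pi\bar\rho(1-\bar\rho)\log L+\text{const}+o(1)$. They left the full large deviation function open. They also argued that the fluctuation relation [10] fails for partial currents (see also [13]).

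The closest later work is by Qi [11], who studies a single vortex in a disk, over diffusive times and for currents of order one. Qi proves large deviation bounds at speed $L^2/\log L$, which match at density $1/2$ and asymptotically for large currents. That paper also shows how a vortex gains by driving the nearby density towards $1/2$. A related logarithmic scale structure governs occupation times [9]. These results concern the leading order.

Here we obtain, for the whole generating function, the accuracy reached in [6] for the variance. Particles jump at rate 1 to each empty neighboring site, in one of two geometries.

- **(T)** The torus $(\mathbb Z/L\mathbb Z)^2$ with $N$ particles, where $N/L^2\to\bar\rho\in(0,1)$.
- **(C)** The cylinder $\{1,\dots,L-1\}\times\mathbb Z/L\mathbb Z$. In the first column particles are created at rate $\rho_a$ and removed at rate $1-\rho_a$. The last column is treated in the same way with $\rho_b$. Here $\rho_a,\rho_b\in(0,1)$.

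The slit consists of the bonds from $(\lfloor L/2\rfloor,i)$ to $(\lfloor L/2\rfloor+1,i)$, $1\le i\le\ell$, with $\ell/L\to h\in(0,1)$. If $Q(\tau)$ is the net flux through it up to time $\tau$, set
$$\mu_L(\lambda)=\lim_{\tau\to\infty}\frac1\tau\log E\,e^{\lambda Q(\tau)},\qquad G_L(J)=\sup_\lambda\{\lambda J-\mu_L(\lambda)\}.$$
Thus $G_L$ is the large deviation function of $Q(\tau)/\tau$. The limiting mean current is $\bar J=0$ in (T) and $\bar J=h(\rho_a-\rho_b)$ in (C). A geometric constant $F$ and a macroscopic minimum $U(\lambda)\ge0$ are defined in Section 2.

**Theorem 1.1.** *There is an even continuous function $\gamma$ on $\mathbb R\setminus\{0\}$, independent of the geometry, of $h$ and of the densities, such that*
$$\mu_L(\lambda)=\frac{\lambda^2}{4\pi}\log L+W(\lambda)+o(1),\qquad W(\lambda)=\lambda\bar J+\frac{\lambda^2}4F+2\gamma(\lambda)-U(\lambda).\tag{1.1}$$
*The error is uniform on compact subsets of $\mathbb R\setminus\{0\}$, and $W$ is continuous there.*

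**Corollary 1.2.** *For $J=\omega\log L$ with $\omega\ne0$,*
$$G_L(J)=\pi\omega^2\log L-W(2\pi\omega)+o(1),\tag{1.2}$$
$$\lim_{L\to\infty}\big[G_L(J)-G_L(-J)\big]=-4\pi\omega\bar J+U(2\pi\omega)-U(-2\pi\omega).\tag{1.3}$$
*As $\omega\to0$, the right side of (1.3) is $-4\pi\omega\bar J+o(\omega)$.*

The core energy $\gamma$ is a lattice quantity, for which we have no closed form. It cancels in (1.3), which is therefore purely macroscopic. Since $U=0$ at half filling, one half-filled system determines $\gamma$ for all the others. Currents of order $o(\log L)$ are outside the scope of the theorem.

The form of (1.1) and the terminology come from the Ginzburg–Landau theory of Bethuel, Brezis and Hélein [4]. The difficulty here is that the tilted generator is not symmetric and local equilibrium fails at the tips. We do not solve the problem in the cores. Instead we transplant the cores of one system into another at cost $o(1)$.

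Section 2 introduces the macroscopic problem. Section 3 proves a variational inequality on a general graph, and Section 4 uses it to prove Theorem 1.1. Appendix A treats the fluctuation relation, and Appendix B contains three calculations.

## 2. Vortices and the renormalized functional

### 2.1. The vortex field

The macroscopic domain $D$ is the unit torus in (T) and $[0,1]\times\mathbb R/\mathbb Z$ in (C). The slit joins $z^-=(\frac12,0)$ to $z^+=(\frac12,h)$.

Let $H$ be the double layer potential of the slit that jumps by $-\lambda$ when the slit is crossed in the direction $e_1$. It is bounded and harmonic off the slit, and in (C) it vanishes at both ends of $D$. Its gradient extends across the slit to a field $\Omega$, which is smooth, curl free and divergence free away from the tips. Near them,
$$\Omega=\pm\frac\lambda{2\pi}\nabla\arg(x-z^\pm)+\text{a smooth field}.$$
In (C), integrating along horizontal lines gives $\int_D\Omega\cdot e_1=\lambda h$. Hence the flux of $\Omega$ through each end is $\lambda h$.

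We define $F$ by removing two disks of radius $\delta\to0$ around the tips:
$$\int_{|x-z^\pm|>\delta}|\Omega|^2=\lambda^2\Big(\frac1\pi\log\frac1\delta+F\Big)+o(1).$$

### 2.2. The renormalized energy

Write $m=\rho-\frac12$ and $\chi=\rho(1-\rho)=\frac14-m^2$. A pair $(\rho,k)$ is *admissible* if

- $\rho\in H^1(D;[0,1])$, with $\int\rho=\bar\rho$ in (T), or with boundary values $\rho_a,\rho_b$ in (C);
- $k\in L^2(D;\mathbb R^2)$ is divergence free.

Set
$$\mathcal E(\rho,k)=\int_D\left[\frac{|k+\nabla\rho+2m^2\Omega|^2}{4\chi}+m^2|\Omega|^2\right],\qquad U(\lambda)=\inf_{\text{admissible}}\mathcal E,\tag{2.1}$$
with $0/0=0$. In terms of the current $j=\frac12\Omega+k$, the integrand equals
$$\frac{|j+\nabla\rho|^2}{4\chi}-\Omega\cdot(j+\nabla\rho)+\frac{|\Omega|^2}4 .$$
So $\mathcal E$ is the stationary hydrodynamic cost, tilted by $\Omega$, with its logarithmic divergence removed. This form also shows that $\mathcal E$ is convex.

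An admissible pair is *regular* if it is smooth, $0<\rho<1$ on $D$, and $m=0$, $k=0$ near the tips. The next two statements are proved in Appendix B.

**Lemma 2.1.** *For $\lambda\ne0$, the infimum in (2.1) can be restricted to regular pairs.*

**Proposition 2.2.** *Let $\rho_*=\bar\rho$ in (T) and $\rho_*=(\rho_a+\rho_b)/2$ in (C). As $\lambda\to0$,*
$$U(\lambda)=|\lambda|\Big(1-2\sqrt{\rho_*(1-\rho_*)}\Big)+o(\lambda).$$

Thus $U$ has a cusp at $0$ when $\rho_*\neq\frac12$. Correspondingly, the coefficient of $\log L$ in (1.1) does not depend on the density, although that of the variance does.

## 3. Current fluctuations on a general graph

### 3.1. Gauge invariance and the contribution of a bond

Consider the SSEP on a finite connected graph, with each bond $b=(x,y)$ given an orientation. A reservoir is represented by a bond to a *ghost* site. Every measure is extended by independent Bernoulli variables on the ghosts, with the reservoir densities. Functions of the configuration $\eta$ do not depend on these variables. We write
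$$\nabla_b\phi=\phi_y-\phi_x,\qquad s_x=2\eta_x-1,\qquad \sigma_b=\eta_x-\eta_y .$$

Fix a probability $\nu$ and a bond $b$, and let $\xi$ be the configuration off $b$. Define measures in $\xi$ by
$$p=\nu(10\xi),\quad q=\nu(01\xi),\quad n_0=\nu(00\xi),\quad n_1=\nu(11\xi),\quad w=p+q+n_0+n_1 .$$
Let $\langle p,Y\rangle=\sum_\xi p(\xi)Y(\xi)$ and $\partial_bf=f(01\xi)-f(10\xi)$, and set
$$\mathcal G_b(Y)=\langle p,e^Y-1\rangle+\langle q,e^{-Y}-1\rangle .$$
The generator $\mathbb L_A$ tilted by an antisymmetric field $A$ is characterized by
$$E_\nu\big[e^{-f}\mathbb L_Ae^f\big]=\sum_b\mathcal G_b(A_b+\partial_bf)\quad\text{for all }\nu,f.\tag{3.1}$$
The generating function $\mu$ is its top eigenvalue, taken in the $N$-particle sector if there is no reservoir. As in [6], $\mu$ is unchanged by $A\to A+\nabla\phi$ if $\phi$ vanishes on the ghosts.

We use the stationary measure and flow of the tilted process (compare [3]). Let $u,u^*$ be the right and left Perron vectors, and take $\nu=u^*u$, normalized. Put
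$$\mathsf J_b=pe^{A_b+\partial_b\log u}-qe^{-A_b-\partial_b\log u},\qquad j_b=\langle\mathsf J_b,1\rangle .$$
Differentiating (3.1) at $\log u$ in the direction $f$ gives
$$\sum_b\langle\mathsf J_b,\partial_bf\rangle=0\quad\text{for all }f.\tag{3.2}$$
In particular, $j$ is divergence free at every real (non-ghost) site. Define
$$v_b=\min_Y\{\mathcal G_b(A_b+Y)-\langle\mathsf J_b,Y\rangle\},\quad S_b=\mathcal G_b(A_b)-v_b\ge0,\quad D_b=\sum_\xi(\sqrt p-\sqrt q)^2.\tag{3.3}$$
The minimum is attained at $Y=\partial_b\log u$, so (3.1) and (3.2) give
$$\mu=\sum_bv_b.\tag{3.4}$$
With $\mathsf J^0_b=pe^{A_b}-qe^{-A_b}$, definition (3.3) also implies
$$\langle\mathsf J_b-\mathsf J_b^0,Y\rangle\le S_b+2e^{|A_b|}\langle p+q,\cosh Y-1\rangle.\tag{3.5}$$

### 3.2. Auxiliary reservoirs

We show that adding reservoirs which carry no mean flux can only lower $\mu$.

A real polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We include the zero polynomial. Stability is preserved by limits, identification of variables, differentiation and real specialization [14, Lemma 2.4]. We call a nonnegative function $u$ stable if $\sum_\eta u(\eta)z^\eta$ is stable. By [7, Theorem 4.20], if $u$ is stable then so is any convex combination of $u$ and its image under a transposition of two sites. Zero-freeness of this kind for Heisenberg ferromagnets goes back to Asano and to Suzuki and Fisher [12]; see [15] for its use with ground states.

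**Lemma 3.1.** *Add to $\mathbb L_A$ single-site matrices with nonnegative off-diagonal entries, and suppose the sum is irreducible on the full configuration space. Let $u,u^*$ be its Perron vectors. For a site $x$ set $M_{ii'}=\sum_\zeta u^*(i\zeta)u(i'\zeta)$, where $\zeta$ is the configuration off $x$. Then $M_{01}M_{10}\le M_{00}M_{11}$.*

*Proof.* The term of a real bond is $e^{-A_b\eta_y}(\tau_b-1)e^{A_b\eta_y}$, where $\tau_b$ is the transposition. Its exponential is a convex combination of $1$ and $\tau_b$, conjugated by a positive rescaling of $z_y$. So it preserves stability.

The exponential of a single-site term has positive determinant. It acts on $z_x$ by a Möbius map of the upper half-plane, and also preserves stability. By Trotter's formula, the semigroup and its transpose preserve stability. Applying them to the constant function and letting time tend to infinity shows that $u$ and $u^*$ are stable.

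The polynomial $\big(\sum u^*(\eta)z^\eta\big)\big(\sum u(\eta)z'^{\,1-\eta}\big)$ is then stable. For each $y\ne x$, set $z'_y=z_y$, differentiate in $z_y$, and put $z_y=0$. The result is the stable polynomial
$$M_{01}+M_{11}z_x+M_{00}z'_x+M_{10}z_xz_x'.$$
If $M_{01}M_{10}>M_{00}M_{11}$, its zero set would be the graph of a Möbius map of the upper half-plane onto itself. This contradicts stability. ∎

Choose densities $\rho_x\in(0,1)$ and rates $\alpha_x\ge0$, not all zero, on the real sites. Let $\nu'$ be any probability. If there is no reservoir, assume that its mean particle number is $N$. Primes will refer to $\nu'$.

For a function $g(\eta)$ and a gauge $\phi$ vanishing on the ghosts, set $Z_b=\nabla_b\phi+\partial_bg$ and
$$\mathcal T=\sum_b\mathcal G'_b(A_b+Z_b)+\sum_x\alpha_x\mathcal P_x,$$
$$\mathcal P_x=E_{\nu'}\Big[\big(\rho_x(1-\eta_x)+(1-\rho_x)\eta_x\big)\big(e^{g(\eta^x)-g(\eta)}-1\big)\Big].$$
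Here $\eta^x$ is $\eta$ flipped at $x$.

**Proposition 3.2.** $\mu\ge\inf_{\phi,g}\mathcal T$.

*Proof.* Suppose first that there is no reservoir. Stability of $e^{t\mathbb L_A}1$ shows that $\sum_\eta(e^{t\mathbb L_A}1)(\eta)z^{|\eta|}$ has only real zeros. Its coefficients are thus log-concave, so the top eigenvalue of the $n$-particle sector is concave in $n$. We can therefore add to $\mathbb L_A$ a multiple of $|\eta|-N$ so that $\mu$ becomes the top eigenvalue on the full space. This term has zero mean under $\nu'$. We include it from now on.

Add at each $x$ a reservoir of density $\rho_x$ and strength $t\alpha_x$, with creation tilted by $e^{\psi_x}$ and removal by $e^{-\psi_x}$. Let $\Lambda(t,\psi)$ be the top eigenvalue. For $t>0$ normalize $\sum u^*u=1$ and put
$$a_x=\rho_xe^{\psi_x}M_{01},\qquad a'_x=(1-\rho_x)e^{-\psi_x}M_{10}.$$
First order perturbation theory gives
$$\partial_{\psi_x}\Lambda=t\alpha_x(a_x-a_x'),\qquad \partial_t\Lambda=\sum_x\alpha_x\big[a_x+a_x'-\rho_xM_{00}-(1-\rho_x)M_{11}\big].$$
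By Lemma 3.1, $2\sqrt{a_xa_x'}\le\rho_xM_{00}+(1-\rho_x)M_{11}$. Since $a_x+a_x'\le2\sqrt{a_xa_x'}+|a_x-a_x'|$, we obtain
$$t\,\partial_t\Lambda\le\sum_x|\partial_{\psi_x}\Lambda|.$$

For $t\le1$, $\Lambda$ is bounded below by its smallest diagonal entry, uniformly in $\psi$. A minimizer of $\Lambda+\epsilon|\psi|^2$ therefore satisfies $\epsilon|\psi|\le C\sqrt\epsilon$, and at this point $\partial_t\Lambda\le C\sqrt\epsilon/t$. The minimum is continuous in $t$, and its upper right derivative obeys the same bound. Hence
$$\inf_\psi\Lambda(1,\psi)\le\Lambda(t_0,0)+C\sqrt\epsilon\,\log(1/t_0).$$
Letting $\epsilon\to0$ and then $t_0\to0$ gives $\inf_\psi\Lambda(1,\psi)\le\mu$.

Finally, let $e^f$ be the right Perron vector at $(1,\psi)$. Dividing the eigenvalue equation by $e^f$ and averaging under $\nu'$ gives $\Lambda(1,\psi)=\mathcal T$, with $\phi=-\psi$ and $g=f+\sum\psi_x\eta_x$. ∎

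### 3.3. Product trial measures

Let $\partial_xg=g|_{\eta_x=1}-g|_{\eta_x=0}$, and define
$$\Gamma_x=E_{\nu'}\partial_xg,\qquad\mathcal N_x=E_{\nu'}[\cosh\partial_xg-1].$$
Since $\partial_yg-\partial_xg=\partial_bg+\sigma_b\,\partial_x\partial_yg$,
$$\langle w',\partial_bg\rangle=\nabla_b\Gamma-\langle p'-q',\partial_x\partial_yg\rangle.\tag{3.6}$$
If $\eta_y$ takes each value with conditional probability at least $c$ given the other sites, then
$$\langle w',(\partial_x\partial_yg)^2\rangle\le4\mathcal N_x/c.\tag{3.7}$$

The functions $e^{\pm Z}-1\mp Z$ are nonnegative and their sum is at least $Z^2$. Hence, for positive measures $\pi_\pm$ and a signed measure $V$,
$$\begin{aligned}&\langle\pi_+,e^{A+Z}-1\rangle+\langle\pi_-,e^{-A-Z}-1\rangle-\langle V,Z\rangle\\&\qquad\ge\langle\pi_+,e^A-1\rangle+\langle\pi_-,e^{-A}-1\rangle-e^{|A|}\sum_\xi\frac{(\pi_+e^A-\pi_-e^{-A}-V)^2}{4\min(\pi_+,\pi_-)}.\end{aligned}\tag{3.8}$$

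For a divergence free current $j'$, define
$$\mathfrak m_b=\inf_{Z\in\mathbb R}\big\{\rho_x(1-\rho_y)(e^{A_b+Z}-1)+\rho_y(1-\rho_x)(e^{-A_b-Z}-1)-j'_bZ\big\}.$$

**Corollary 3.3.** *We have $\mu\ge\sum_b\mathfrak m_b$, provided $\sum\rho_x=N$ when there is no reservoir.*

*Proof.* Take for $\nu'$ the product measure with densities $\rho_x$. Then $\mathcal G_b'(A_b+Z_b)\ge\mathfrak m_b+j_b'\langle w',Z_b\rangle$. Apply (3.6). The terms $j'_b\nabla_b(\phi+\Gamma)$ sum to zero, and by (3.7) the others are at least $-C\sum_x\mathcal N_x^{1/2}$. Since $\mathcal P_x=2\rho_x(1-\rho_x)\mathcal N_x$, the loss tends to zero as all $\alpha_x\to\infty$, uniformly in $\phi$ and $g$. ∎

## 4. Two-dimensional SSEP

Fix a sequence $\lambda_L\to\lambda\ne0$. Form the field $\Omega$ with parameter $\lambda_L$ and with the actual tips, which are rescaled centers of lattice faces. Let $A_b$ be its line integral along the rescaled bond $b$. Then $A=\lambda_L1_{\rm slit}+\nabla H$, so the top eigenvalue of $\mathbb L_A$ is $\mu_L=\mu_L(\lambda_L)$.

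Let $r$ be the sup-norm distance to the nearest tip, in lattice units. Taylor's formula and the harmonicity of $H$ give
$$|A_b|\le Cr^{-1},\qquad|\operatorname{div}A(x)|\le Cr^{-4},\qquad\sum_{y\sim x}A_{xy}^2\ge cr^{-2}\ \text{ for } C\le r\le cL.\tag{4.1}$$
Constants never depend on the system size or on the radius $R$ introduced below. We compare $\mu_L$ with
$$M_L=\lambda\bar J+\frac14\sum_bA_b^2 .$$

### 4.1. A priori estimates

Take a regular pair $(\rho,k)$ and put $\rho_x=\rho(x/L)$. In (T), add an $o(1)$ multiple of a bump supported away from the tips, to obtain the required mass.

Let $j_b^\sharp$ be the flux of $\frac12\Omega+k$ through the dual edge of $b$. At a tip, we evaluate the logarithmic part of the stream function at distance $1/L$. The current $j^\sharp$ is divergence free.

Apply (3.8) with $\pi_+=\rho_x(1-\rho_y)$, $\pi_-=\rho_y(1-\rho_x)$ and $V=j_b^\sharp$. If $\vec e_b$ is the direction of $b$, then
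$$\pi_+(e^{A_b}-1)+\pi_-(e^{-A_b}-1)=-A_b\nabla_b\rho+\chi A_b^2+O(r^{-3}),$$
$$\pi_+e^{A_b}-\pi_-e^{-A_b}-j_b^\sharp=-L^{-1}(k+\nabla\rho+2m^2\Omega)\cdot\vec e_b+O(r^{-2}).$$
Since $-\int\Omega\cdot\nabla\rho=\lambda\bar J$, Riemann sums give, for each fixed $R$,
$$\liminf_{L\to\infty}\sum_{r\ge R}\Big(\mathfrak m_b-\frac{A_b^2}4\Big)\ge\lambda\bar J-\mathcal E(\rho,k)-\frac CR.\tag{4.2}$$
The remaining $\mathfrak m_b$ are bounded below, so Corollary 3.3 yields $\mu_L\ge M_L-C$.

From now on $E$ denotes expectation under the measure $\nu=u^*u$ of Section 3.1. We need a block estimate of the usual kind [8]. Let $\Lambda_x$ be a square of real sites, of side $n_x=\lceil r^{1/2}\rceil+2$, containing $x$ and its real neighbors. Set
$$\beta_x=E\Big(n_x^{-2}\sum_{y\in\Lambda_x}s_y\Big)^2,\qquad d_x=n_x^{-2}+\Big(n_x\sum_{b\subset\Lambda_x}D_b\Big)^{1/2}.$$

We have $\|\nu-\nu\circ\tau_b\|_1\le CD_b^{1/2}$. Any transposition in $\Lambda_x$ is a product of adjacent ones along a path of length at most $2n_x$, each used at most twice. It therefore moves $\nu$ by at most $Cd_x$. Consequently, for real neighbors $x,y$,
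$$|Es_xs_y-\beta_x|\le Cd_x,\qquad(Es_x)^2\le\beta_x+Cd_x.\tag{4.3}$$
Let $\mathcal D=\sum_bD_b$. A bond belongs to $O(n_x^2)$ squares, so Cauchy–Schwarz gives
$$\sum_{r\ge R}r^{-2}d_x\le\frac CR+C\Big(\sum_{r\ge R}r^{-4}n_x^3\Big)^{1/2}\mathcal D^{1/2}\le CR^{-1/4}(1+\mathcal D^{1/2}).\tag{4.4}$$

**Lemma 4.1.**
$$|\mu_L-M_L|+\sum_b\Big[S_b+D_b+\big(j_b-\tfrac12A_b\big)^2\Big]+\sum_xr^{-2}\beta_x\le C.$$

*Proof.* Put $S=\sum S_b$. We have
$$\mathcal G_b(A_b)=\sinh A_b\,E\sigma_b+\tfrac12(\cosh A_b-1)(1-Es_xs_y).\tag{4.5}$$
Summation by parts and (4.1) show that $|\sum_b\sinh A_b\,E\sigma_b|\le C$. The ghost bonds contribute $O(1/L)$ to the second term of (4.5). Combining (3.4), (4.1), (4.3), (4.4) and $\mu_L\ge M_L-C$, we get
$$-C\le\mu_L-M_L\le C+C\mathcal D^{1/2}-S-c\sum_xr^{-2}\beta_x.\tag{4.6}$$

In (C), let $\varphi$ be affine in $x_1$ and equal to $\frac12\log\frac\rho{1-\rho}$ on the ghosts. In (T), let $\varphi=0$. For $f=\frac12\log\nu-\sum\varphi_x\eta_x$ we have $\partial_bf=\frac12\log(q/p)-\nabla_b\varphi$. Inserting this in (3.3) gives
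$$S_b\ge\langle\mathsf J_b,\partial_bf\rangle+\cosh A_b\,D_b+\sinh A_b\,E\sigma_b-\frac C{rL}.$$
Summing and using (3.2), we find $\mathcal D\le S+C$. With (4.6), this bounds every term of the lemma except the current.

Since $S_b\le C$, (3.5) with $Y=\pm S_b^{1/2}$ gives $\langle\mathsf J_b-\mathsf J_b^0,1\rangle^2\le CS_b$. Also $(E\sigma_b)^2\le2D_b$. Hence
$$\big(j_b-\tfrac12A_b\big)^2\le C\big[S_b+D_b+r^{-2}|Es_xs_y|+r^{-6}\big].\tag{4.7}$$
The sum is bounded by (4.3) and (4.4). ∎

### 4.2. A good annulus and the upper bound

Let $\delta_L=L^{-1}+|\lambda_L-\lambda|$. By Lemma 4.1 and the pigeonhole principle, there is an integer $R=R_L\in[\delta_L^{-1/8},\delta_L^{-1/4}]$ such that the sums of $S_b$, $D_b$ and $r^{-2}\beta_x$ over $\{R/2\le r\le20R\}$ tend to zero.

Let $\mathcal B=\{r\le4R\}$, which is the union of two squares. For sites and bonds of $\{R/2\le r\le4R\}$, define
$$t_x=E\big|E[s_x\mid\eta_{\mathcal B\setminus x}]\big|,\qquad e_b=S_b+D_b+R^{-2}(t_x+t_y)+R^{-3},\qquad\varepsilon_L=\sum_be_b .$$
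Note that $1/R\le C\varepsilon_L$.

**Lemma 4.2.** $\varepsilon_L\to0$.

*Proof.* Let $x^*=x\pm8Re_1$, with the sign pointing away from the tip. For $|g|\le1$ depending only on $\eta_{\mathcal B\setminus x}$, exchange $x$ with a site of $\Lambda_{x^*}$ and average over that site. The exchange leaves $g$ unchanged, so
$$t_x=\sup_gE[gs_x]\le C\sum_{b\subset[x,x^*]}D_b^{1/2}+Cd_{x^*}+\beta_{x^*}^{1/2}.$$
A bond lies on $O(R)$ of these segments. Cauchy–Schwarz, (4.4) and the choice of $R$ give $R^{-2}\sum t_x\to0$. ∎

On this annulus, (4.5) and (4.7) give
$$\big(j_b-\tfrac12A_b\big)^2\le Ce_b,\qquad v_b=\tfrac14A_b^2+A_bE\sigma_b+O(e_b),\qquad\sum_b|A_bE\sigma_b|\le C\varepsilon_L^{1/2}.\tag{4.8}$$

Call a bond *inner* if both ends have $r\le R$. The contribution of the two cores is
$$c_L=\sum_{b\text{ inner}}\Big(v_b-\frac{A_b^2}4\Big).$$

**Proposition 4.3.** $\limsup_L(\mu_L-M_L-c_L)\le-U(\lambda)$.

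*Proof.* Work along a subsequence realizing the limsup, and put $m_x=E\eta_x-\frac12$. By Lemma 4.1 we may assume that

- the interpolation of $E\eta_x$ converges to some $\rho$, weakly in $H^1$ and strongly in $L^2$;
- the vector field $L(j_b-\frac12A_b)$ converges weakly in $L^2$ to some $k$.

The divergence of $k$ is supported at the tips. It belongs to $H^{-1}$, so it vanishes. Thus $(\rho,k)$ is admissible.

Let $\zeta$ increase linearly from $0$ at $r=R$ to $1$ at $r=2R$. We have $E\sigma_b=-\nabla_bm$, and $|m_x|\le t_x$ on the annulus. Therefore
$$\sum_{b\text{ not inner}}A_bE\sigma_b=-\sum_bA_b\nabla_b(\zeta m)+o(1)=\lambda\bar J+o(1).$$
The last step is a summation by parts, using (4.1) and the flux of $\Omega$ through the ends.

Now take a smooth vector field $Y$ vanishing near the tips, and insert the constant $Y_b=L^{-1}Y(x/L)\cdot\vec e_b$ in (3.3). By (4.3), $E\sigma_b^2\le2(\frac14-m_x^2)+Cd_x$ on real bonds. So
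$$v_b-\frac{A_b^2}4-A_bE\sigma_b\le Y_b(E\sigma_b-j_b)+\Big(\frac14-m_x^2\Big)(A_b+Y_b)^2-\frac{A_b^2}4+C(r^{-3}+r^{-2}d_x).$$
Ghost bonds contribute $o(1)$ in total. Near the tips the main term is $-m_x^2A_b^2\le0$. Sum over the non-inner bonds, and use (4.4) and Fatou's lemma. The limsup in the proposition is then at most
$$\int_D\Big[-Y\cdot(k+\nabla\rho+2m^2\Omega)+\chi|Y|^2-m^2|\Omega|^2\Big].$$
The infimum over $Y$ is $-\mathcal E(\rho,k)\le-U(\lambda)$. ∎

### 4.3. Transplanting the cores

Call the sequence above the *donor*. Consider a second sequence, the *recipient*, of size $L'$ and with parameter tending to the same $\lambda$. Its geometry, slit and densities are arbitrary. Its quantities carry a prime.

**Proposition 4.4.** *For every regular pair $(\rho,k)$ of the recipient and every large $L$,*
$$\liminf_{L'\to\infty}(\mu'_{L'}-M'_{L'})\ge c_L-\mathcal E'(\rho,k)-C\varepsilon_L^{1/2}.$$

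*Proof.* Identify $\mathcal B$ with the corresponding squares of the recipient, by translation. For large $L'$ we have $\rho_x=\frac12$ on $\mathcal B$, and the two fields differ there by $O(\delta_L)=O(R^{-4})$. The lower bounds in Step 2 are affine in $Z_b$, with coefficients of bounded total mass. Absorbing the difference of the fields into $Z_b$ thus costs $O(R^{-2})$ in all, and we write $A$ for both.

We apply Proposition 3.2, bounding $\mathcal T$ from below uniformly in $\phi$ and $g$.

**Step 1: the trial measure and current.** Set
$$\theta_x=\min\{1,\ R^{-2}+R^{-2}(r-R)_+^2\},\qquad\kappa_x=1-\theta_x,\qquad\theta_0=R^{-2},\qquad\kappa_0=1-\theta_0 .$$
A bar will denote the average over the two ends of a bond. Neighboring values of $\theta$ differ by a factor at most 3, and
$$(\nabla_b\theta)^2\le C\bar\theta R^{-2}.\tag{4.9}$$
A bond is *outer* if $\theta=1$ at both ends. It is a *transition* bond if it is neither inner nor outer.

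Sample $\eta$ from the donor's measure $\nu$. Independently at each site of the recipient, copy $\eta_x$ with probability $\kappa_x$, and otherwise draw a fresh Bernoulli($\rho_x$) variable. Call this kernel $K$, and let $\nu'$ be the resulting law. In (T), the bump of Section 4.1 is chosen so that the mean particle number is correct.

The current $\kappa_0j-j^\sharp$ is divergence free in $\mathcal B$. By (4.8), its squared $\ell^2$ norm on $\{2R+2\le r\le3R\}$ is at most $C\varepsilon_L$. In each square, subtract from its stream function the mean over this annulus, and cut it off linearly across the annulus. By the Poincaré inequality we obtain a divergence free current $j'$ with
$$j'=\kappa_0j\ \text{ on inner and transition bonds},\qquad\sum_{b\text{ outer}}(j_b'-j_b^\sharp)^2\le C\varepsilon_L,$$
and $j'=j^\sharp$ beyond $r=3R+1$. By (3.8), replacing $j^\sharp$ by $j'$ worsens (4.2), taken over the outer bonds, by at most $C\varepsilon_L$. Put
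$$B_b=j_b'-\bar\kappa j_b .$$
This equals $0$ on inner bonds, $(\bar\theta-\theta_0)j_b$ on transition bonds, and $j_b'$ on outer bonds.

**Step 2: the bond terms.** For an inner or transition bond, let $p,q,n_0,n_1,w,\mathsf J_b,\mathsf J_b^0$ now denote the images of the donor's measures under the action of $K$ on $\xi$. In particular $w=w'$, and we write $w$ for $w'$ on outer bonds too.

By Jensen's inequality, (3.5) and the bound $\mathcal G_b(A_b+Y)\ge v_b+\langle\mathsf J_b,Y\rangle$ still hold, and $\sum(\sqrt p-\sqrt q)^2\le D_b$. On transition bonds, the definition of $t_x$ gives
$$\|p-\tfrac w4\|_1+\|q-\tfrac w4\|_1+\|n_0-\tfrac w4\|_1+\|n_1-\tfrac w4\|_1\le C(t_x+t_y).\tag{4.10}$$

Applying $K$ at $x$ and $y$ gives $p'=\bar\kappa p+\pi_+$ and $q'=\bar\kappa q+\pi_-$, where
$$\pi_+=\tfrac12\kappa_x\theta_yn_1+\tfrac12\theta_x\kappa_yn_0+\tfrac14\theta_x\theta_yw,$$
and $\pi_-$ is obtained by exchanging $n_0$ and $n_1$. Hence
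$$\pi_+-\pi_-=\tfrac12\nabla_b\theta\,(n_1-n_0),\qquad\big|\pi_++\pi_--\tfrac12\bar\theta w\big|\le C\bar\theta\,\big|n_0+n_1-\tfrac w2\big|.\tag{4.11}$$
Considering small and large $\bar\theta$ separately, we also find
$$\pi_\pm\ge c\big[\bar\theta(n_0+n_1)+\bar\theta^2w\big],\qquad p+q\le C(p'+q').\tag{4.12}$$

The part $\bar\kappa(p,q)$ contributes at least $\bar\kappa(v_b+\langle\mathsf J_b,Z_b\rangle)$ to $\mathcal G_b'(A_b+Z_b)$. On inner bonds $\pi_+=\pi_-$, so the other part is nonnegative.

On transition bonds, apply (3.8) with $V=B_bw$. By (4.9)–(4.11), its first two terms equal $\frac14\bar\theta A_b^2+O(e_b)$. The expression squared in its last term is
$$\cosh A_b\,(\pi_+-\pi_-)+\sinh A_b\,\big(\pi_++\pi_--\tfrac12\bar\theta w\big)+\bar\theta\big(\tfrac12\sinh A_b-j_b\big)w+\theta_0j_bw .$$
Square each of the four terms, divide by the lower bound (4.12), and sum over $\xi$.

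- The first two give at most $CR^{-2}(t_x+t_y)$, by (4.9)–(4.11).
- The third gives at most $Ce_b$, by (4.8).
- The fourth gives at most $Ce_b+CR^{-2}(\theta_0/\bar\theta)^2$. The sum of $(\theta_0/\bar\theta)^2$ over transition bonds is $O(R)$.

Outer bonds are treated as in Corollary 3.3. Altogether,
$$\sum_b\mathcal G_b'(A_b+Z_b)\ge\kappa_0\sum_{\rm inner}v_b+\sum_{\rm transition}\Big(\bar\kappa v_b+\frac{\bar\theta A_b^2}4\Big)+\sum_{\rm outer}\mathfrak m_b-C\varepsilon_L+\mathcal L,\tag{4.13}$$
where
$$\mathcal L=\sum_b\langle\bar\kappa\mathsf J_b+B_bw,Z_b\rangle .$$

**Step 3: the linear term.** The gauge $\phi$ drops out of $\mathcal L$, because $j'$ is divergence free. Put $\tilde g_b=\frac12[g(11\xi)-g(00\xi)]$. The donor's stationarity relation (3.2), applied to $f=Kg$, reads
$$\sum_b\langle\mathsf J_b,\ \bar\kappa\,\partial_bg+\nabla_b\kappa\ \tilde g_b\rangle=0 .$$
Also $\sum j_b'\nabla_b\Gamma=\sum j_b\nabla_b(\kappa\Gamma)=0$, so $\sum B_b\nabla_b\Gamma=\sum j_b\bar\Gamma\,\nabla_b\kappa$. With (3.6), this yields
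$$\mathcal L=-\sum_b\nabla_b\kappa\,\big(\langle\mathsf J_b,\tilde g_b\rangle-j_b\bar\Gamma\big)-\sum_bB_b\langle p'-q',\partial_x\partial_yg\rangle.\tag{4.14}$$
Inner bonds do not contribute. We claim that each transition bond contributes, in absolute value, at most
$$Ce_b+C\bar\theta\,(R^{-2}+e_b)(\mathcal N_x+\mathcal N_y).\tag{4.15}$$

*The second sum in (4.14).* By (4.9)–(4.11), $\sum_\xi(p'-q')^2/w\le Ce_b$. Apply Cauchy–Schwarz and (3.7) with $c=\theta_y/2$. The contribution is at most
$$C|j_b|(\bar\theta e_b\mathcal N_x)^{1/2}\le Ce_b+C\bar\theta j_b^2\mathcal N_x .$$
Since $j_b^2\le C(R^{-2}+e_b)$, this has the form (4.15).

*The first sum in (4.14).* On both configurations $10\xi$ and $01\xi$ we have $2\tilde g_b=\partial_xg+\partial_yg$. By convexity,
$$\langle p'+q',\cosh\tilde g_b-1\rangle\le\mathcal N_x+\mathcal N_y.\tag{4.16}$$
Decompose
$$\mathsf J_b=(\mathsf J_b-\mathsf J_b^0)+X+2j_b(p'+q'),\qquad X=\mathsf J_b^0-2j_b(p'+q').$$

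For the first piece, use (3.5) with $Y=\pm\nabla_b\kappa\,\tilde g_b$. Since $\cosh(as)-1\le a^2(\cosh s-1)$ for $|a|\le1$, the bound (4.15) follows from (4.9), (4.12) and (4.16).

For the second piece, write
$$X=\cosh A_b\,(p-q)+\sinh A_b\,(p+q-p'-q')+(\sinh A_b-2j_b)(p'+q').$$
By (4.8) and (4.10)–(4.12), $\sum_\xi X^2/(p'+q')\le Ce_b$. Cauchy–Schwarz, (4.9) and (4.16) again give (4.15).

For the third piece, $\sigma_b^2=(1-s_xs_y)/2$ gives
$$2j_b\langle p'+q',\tilde g_b\rangle-j_b\bar\Gamma=-\tfrac12j_bE_{\nu'}\big[s_xs_y(\partial_xg+\partial_yg)\big].$$
The function $s_y\partial_xg$ does not depend on $\eta_x$. Conditioning on the other sites bounds $|E_{\nu'}[s_xs_y\partial_xg]|$ by $(2t_x\mathcal N_x)^{1/2}$, and likewise for $y$. After multiplication by $\nabla_b\kappa$, this piece is at most
$$Cj_b^2(t_x+t_y)+C(\nabla_b\kappa)^2(\mathcal N_x+\mathcal N_y).$$
As $j_b^2(t_x+t_y)\le Ce_b$, the claim (4.15) is proved.

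**Step 4: the auxiliary reservoirs.** Let $x$ be an end of a transition bond. Split $\nu'$ according to whether $\eta_x$ was copied or drawn afresh. The fresh part contributes $\frac12\theta_x\mathcal N_x$ to $\mathcal P_x$. For the copied part, use
$$a(e^s-1)+a'(e^{-s}-1)\ge-(\sqrt a-\sqrt{a'})^2\ge-|a-a'| .$$
This gives
$$\mathcal P_x\ge\tfrac12(\theta_x\mathcal N_x-t_x).$$

If $\theta_x<1$, choose $\alpha_x=C_1\big(R^{-2}+\sum_{b\ni x}e_b\big)$, with $C_1$ a large constant. The terms $\frac12\alpha_x\theta_x\mathcal N_x$ absorb those containing $\mathcal N_x$ in (4.15). The price is $\frac12\sum\alpha_xt_x\le C\varepsilon_L$.

At real sites with $\theta_x=1$ we have $\mathcal P_x=2\rho_x(1-\rho_x)\mathcal N_x$, and we let $\alpha_x\to\infty$. This absorbs their share of (4.15), and also the outer bonds in (4.14), as in Corollary 3.3. At the remaining sites take $\alpha_x=0$.

Thus $\mu'_{L'}$ is at least the right side of (4.13) without $\mathcal L$, with a larger constant $C$. Since $\sum_{\rm inner}|v_b|\le CR$, replacing $\kappa_0$ by $1$ costs $O(1/R)$. By (4.8), the transition bonds give $\sum A_b^2/4+O(\varepsilon_L^{1/2})$. The outer bonds are bounded by (4.2), as modified in Step 1. This proves the proposition. ∎

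### 4.4. Proof of Theorem 1.1

Propositions 4.3 and 4.4, together with Lemma 2.1, give
$$\limsup_L\,(\mu_L-M_L+U)\le\limsup_Lc_L\le\liminf_{L'}\,(\mu'_{L'}-M'_{L'}+U').$$
The two sequences are arbitrary, and the outer terms are finite by Lemma 4.1. Hence $\mu_L-M_L+U$ converges to a limit that depends only on $\lambda$.

Changing the sign of $\lambda$ exchanges the singular fields at $z^+$ and $z^-$. So Proposition 4.4 also holds for a recipient with parameter $-\lambda$, if the two squares are exchanged. The limit is therefore even.

By Appendix B, there is a lattice constant $c_0$ such that
$$\sum_bA_b^2=\lambda_L^2\Big(\frac1\pi\log L+F+c_0\Big)+o(1).\tag{4.17}$$
Define $2\gamma(\lambda)$ as the above limit plus $c_0\lambda^2/4$. We obtain
$$\mu_L(\lambda_L)-\frac{\lambda_L^2}{4\pi}\log L\to W(\lambda)\qquad\text{whenever }\lambda_L\to\lambda\neq0 .$$
This implies that the convergence is locally uniform and that $W$ is continuous. At half filling $U=0$, so $\gamma$ is continuous as well. ∎

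## 5. Conclusion

At fixed $\lambda\neq0$, the generating function of the partial current separates into a logarithm, a core energy and a renormalized macroscopic energy. Although the hydrodynamic functional degenerates for a slit, its renormalized version (2.1) gives the entire dependence on the densities, up to $o(1)$. The constant $F$ and the same functional give the dependence on the geometry.

It remains open to compute $\gamma$ explicitly. Another question is whether (1.1) extends to lattice gases whose tilted dynamics does not preserve stability.

## Appendix A: The fluctuation relation for the partial current

We prove Corollary 1.2. For $J=\omega\log L$, Theorem 1.1 gives
$$\lambda J-\mu_L(\lambda)=\pi\omega^2\log L-\frac{(\lambda-2\pi\omega)^2}{4\pi}\log L-W(\lambda)+o(1),$$
uniformly on a small closed interval around $2\pi\omega$. The maximizer on this interval tends to $2\pi\omega$. It is a global maximizer because $\mu_L$ is convex. Continuity of $W$ gives (1.2).

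The terms of $W$ containing $F$ and $\gamma$ are even, which gives (1.3). Finally, Proposition 2.2 shows that $U(\lambda)-U(-\lambda)=o(\lambda)$. ∎

For the total current in (C), the fluctuation relation states that $G(J)-G(-J)$ equals $J$ times a fixed affinity, which is nonzero when $\rho_a\ne\rho_b$. This diverges at $J=\omega\log L$. For the slit, the difference has the finite limit (1.3), which is nonzero for small $\omega\neq0$. The effective affinity is thus of order $1/\log L$.

## Appendix B: Technical calculations

**Proof of Lemma 2.1.** Take a pair of finite energy. By convexity, we may mix in a small multiple of a regular pair, and so assume that $\rho$ stays in a compact subset of $(0,1)$. On such pairs $\mathcal E$ is continuous for the norm $\|m\|_{H^1}+\|m\Omega\|_2+\|k\|_2$.

Multiply $m$ by a cutoff that vanishes within distance $\delta$ of a tip $z$ and equals 1 beyond $2\delta$. The squared norm of the change is at most
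$$C\int_{|x-z|<2\delta}\big(|\nabla m|^2+m^2|\Omega|^2\big)\to0 .$$
Cut off a local stream function of $k$ in the same way, after subtracting its mean on the annulus. The Poincaré inequality shows that this change also tends to zero.

In (C), make $\rho$ equal to the linear profile near the ends by a further cutoff. Then smooth $\rho$ and the stream function. In (T), restore the mass with a small bump. ∎

**Proof of (4.17).** By homogeneity take $\lambda_L=1$. Assign to each site its unit cell, rescaled, and half of each adjacent bond. Except for the four cells touching each tip,
$$\frac12\sum_{b\ni x}A_b^2-\int_{{\rm cell}(x)}|\Omega|^2=O(r^{-3}).$$
At a fixed lattice position relative to a tip, both terms converge to their values for the field $\pm\nabla\arg/2\pi$. So do the bonds assigned to the excluded cells. The strips at the ends of (C) contribute $O(1/L)$. Dominated convergence and the definition of $F$ give (4.17). ∎

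**Proof of Proposition 2.2.** Let $\rho^0$ be the stationary profile, constant in (T) and linear in (C). Put $m_*=\rho_*-\frac12$ and $\chi_*=\frac14-m_*^2$, and regard $\chi$ as a function of $m$. Work in disks of small fixed radius $\delta$ around the tips, with radial coordinate $s$.

*Upper bound.* Let $m_1(s)=\frac12\sin\vartheta(s)$, where $|\vartheta|<\pi/2$ and
$$\tan\frac{\vartheta(s)}2=\tan\frac{\vartheta(\delta)}2\,\Big(\frac s\delta\Big)^{|\lambda|/2\pi},\qquad m_1(\delta)=m_* .$$
Then $m_1'/(2\sqrt{\chi(m_1)})=|\lambda|m_1/(2\pi s)$. Let $\Omega^0$ be the singular part of $\Omega$. Take
$$\rho=\rho^0+(m_1-m_*)1_{\rm disks},\qquad k=-\nabla\rho^0-2m_1^2\,\Omega^01_{\rm disks}.$$
The field $k$ is divergence free, since its second term is tangential with radial amplitude. In (T), an $O(\lambda)$ bump restores the mass.

We have $k+\nabla\rho+2m^2\Omega=1_{\rm disks}\nabla m_1+O(\lambda)$ and $m-m_1=O(s)$. Each disk therefore contributes
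$$|\lambda|\int_0^{|m_*|}\frac{m\,dm}{\sqrt{\chi(m)}}+O(\lambda^2)=|\lambda|\Big(\frac12-\sqrt{\chi_*}\Big)+O(\lambda^2).$$
The rest of $D$ contributes $O(\lambda^2)$.

*Lower bound.* Take regular pairs with $\mathcal E\le U+\lambda^2$. As $\mathcal E\to0$ and $4\chi\le1$, we have $\|k+\nabla\rho\|_2\to0$. The fields $k+\nabla\rho^0$ and $\nabla(\rho-\rho^0)$ are orthogonal, so $\rho\to\rho^0$ in $H^1$. The average $\hat m(s)$ of $m$ over the circle of radius $s$ thus satisfies $\hat m(0)=0$ and $\hat m(\delta)\to m_*$.

The flux of $k$ through a circle is zero, and the radial part of $\Omega$ is $O(\lambda)$. By Jensen's inequality, the energy in one disk is at least
$$\int_0^\delta\left[\frac{(\hat m'+O(\lambda))^2}{4\chi(\hat m)}+(1-C\delta)\frac{\lambda^2\hat m^2}{4\pi^2s^2}\right]2\pi s\,ds\ \ge\ (1-C\delta)|\lambda|\int_0^\delta\frac{|\hat m|\,|\hat m'+O(\lambda)|}{\sqrt{\chi(\hat m)}}\,ds .$$
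Truncate the weight $|\hat m|/\sqrt{\chi(\hat m)}$ at its value for $m_*$. The $O(\lambda)$ term then contributes $O(\lambda^2)$. What remains is at least $(1-C\delta)|\lambda|\big(\frac12-\sqrt{\chi_*}-o(1)\big)$. Add the two disks, and let $\lambda\to0$ and then $\delta\to0$. ∎
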